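\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\title{Reconfiguring Independent Transversals by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split the vertices of a graph of maximum degree $\Delta$ into blocks of size at least $2\Delta$. Buys, Kang and Ozeki proved that any two independent transversals are then joined by a sequence of one-vertex changes, unless some $k\ge1$ of the blocks together induce $k$ disjoint copies of $K_{\Delta,\Delta}$.

We give a short proof of this theorem, including the description of the exceptional graphs. It rests on one induction and one double count modulo $2$, and it needs neither topology nor any outside result.
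\end{abstract}

\section{Introduction}

In an extremal theorem, the case of equality often takes more work than the bound. Near-extremal objects have to be deformed into one another, and one must check that the property of interest survives each deformation. This check can become much easier when the property is expressed as a parity. We show that this happens for the reconfiguration of independent transversals.

The subject goes back to Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}, who asked how large the blocks of a vertex-partitioned graph of maximum degree $\Delta$ must be to ensure that some independent set meets them all. Haxell~\cite{Hax95,Hax01} proved that size $2\Delta$ is enough, and Szab\'o and Tardos~\cite{SzTa06} showed that $2\Delta-1$ is not. Buys, Kang and Ozeki~\cite{BKO25} then asked when one can travel between any two such sets by changing one vertex at a time. They found that size $2\Delta+1$ is enough, and that at size $2\Delta$ the only obstructions are built from copies of $K_{\Delta,\Delta}$.

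To state these results we use the terminology of~\cite{BKO25}. Let $G$ be a finite graph and $\cU$ a partition of $V(G)$ into \emph{blocks}. We call $\cU$ \emph{$t$-thick} if no block has fewer than $t$ vertices. An \emph{independent transversal} of $(G,\cU)$ is an independent set with exactly one vertex in each block.

\begin{theorem}[\cite{Hax95,Hax01}]\label{thm:haxell}
If $G$ has maximum degree $\Delta$ and $\cU$ is $(2\Delta)$-thick, then $(G,\cU)$ has an independent transversal.
\end{theorem}

The independent transversals are the vertices of the \emph{reconfigurability graph} of $(G,\cU)$, in which $S$ and $T$ are adjacent when $S\cup T$ is an independent set of size $|\cU|+1$. To \emph{reconfigure} $S$ is to move it along a path in this graph. The pair $(G,\cU)$ is \emph{irreducible} if the blocks cannot be divided into two nonempty families with no edge of $G$ between them. Here is the theorem that we reprove.

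\begin{restatable}[\cite{BKO25}]{theorem}{mainTheorem}\label{thm:main}
Suppose that $G$ has maximum degree $\Delta$, that $\cU$ is $(2\Delta)$-thick, and that $(G,\cU)$ is irreducible. Then the reconfigurability graph of $(G,\cU)$ is connected, unless $G$ is a disjoint union of $|\cU|$ copies of $K_{\Delta,\Delta}$.
\end{restatable}

We know of two earlier proofs. The one in~\cite{BKO25} runs a lexicographic descent on augmenting sequences until it finds a single component $K_{\Delta,\Delta}$. It then deletes that component, redistributes vertices among the blocks, applies induction, and lifts the resulting reconfiguration back to $G$. The second, due to Wdowinski~\cite{Wdo25}, establishes a reconfiguration version of the topological Hall theorem (see~\cite{Mes03}), whose application requires a sharp bound on the topological connectedness of independence complexes. The same paper has a simplified combinatorial proof for blocks of size at least $2\Delta+1$, where no exceptional graph arises.

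Our argument runs as follows. Supposing the reconfigurability graph to be disconnected, colour one of its components red. We look for an induced matching with $k$ edges inside $k$ blocks that, together with one fixed vertex from each other block, contains an \emph{odd} number of red transversals. We call this a frame. When $k$ is as large as possible, the neighbourhoods of the $2k$ matched vertices partition the $k$ blocks. A double count shows that the parity is unchanged if an end $u'$ of a matching edge $uu'$ is traded for another neighbour of $u$. So all neighbours of $u$ have the same neighbourhood, and every matching edge lies in a copy of $K_{\Delta,\Delta}$. All $k$ copies appear at once. There are no augmenting sequences, and $(G,\cU)$ is never modified.

Several ingredients are inherited. Starting from two transversals in different components that agree as much as possible, and counting the neighbours of their symmetric difference, comes from~\cite{BKO25}. Lemma~\ref{lem:avoid} extends a lemma of that paper on avoiding fewer than $\Delta$ vertices, and its proof adapts Haxell's device~\cite{Hax11} of discarding the neighbours of an edge and merging two blocks. Frames are relatives of the induced matching configurations of Haxell and Szab\'o~\cite{HaSz06}; see also~\cite{HaWd24}. Closest to ours are the configurations that Wdowinski~\cite{Wdo26} grows, in graphs already known to be disjoint unions of complete bipartite graphs, to determine the partitions for which connectivity fails. The double count is of the kind familiar from Sperner's lemma, a variant of which is used in~\cite{Wdo25}. What we believe to be new is the use of parity as the defining property of the configuration. The paper closes with a few remarks on this choice.

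\section{Proof of the main theorem}

Throughout, $G$ has maximum degree $\Delta$ and $\cU$ is $(2\Delta)$-thick. Both theorems are immediate if $G$ has no edges, so we take $\Delta\ge1$. We write $A+v$ for $A\cup\{v\}$ and $A-v$ for $A\setminus\{v\}$. The set $N(A)$ consists of all vertices with a neighbour in $A$, whether or not they belong to $A$.

For $\cR\subseteq\cU$, let $V_\cR$ be the union of the blocks in $\cR$. An \emph{IT of $\cR$} is an independent transversal of $(G[V_\cR],\cR)$, and an \emph{IT} is an IT of $\cU$. An IT of $\cR$ is reconfigured \emph{outside} a set $X$ if every transversal on the path, including its ends, is disjoint from $X$. The following is clear from the definition of adjacency.
\begin{itemize}
\item[$(*)$] Let $R$ and $A$ be ITs of disjoint sets of blocks. If $R$ is reconfigured to $R'$ outside $N(A)$, then adding $A$ to each transversal on the path reconfigures $R\cup A$ to $R'\cup A$.
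\end{itemize}

\subsection{Avoiding prescribed vertices}

The first lemma contains the only induction in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:avoid}
Let $\cR\subseteq\cU$ and $W=V(G)\setminus V_\cR$. Let $X,Q\subseteq V(G)$, and let $R$ be an IT of $\cR$ disjoint from $X$.
\begin{itemize}
\item[(a)] If $|X|+|Q|<|W|+\Delta$, then $R$ can be reconfigured outside $X$ to some $R'$ with $R'\cap Q=\emptyset$ or $W\not\subseteq X\cup N(R')$.
\item[(b)] If $|X|<|W|$, then $R$ can be reconfigured outside $X$ to some $R'$ with $W\not\subseteq X\cup N(R')$.
\end{itemize}
\end{lemma}

\begin{proof}
For any given $\cR$, part (b) follows from (a) by choosing $x\in W\setminus X$ and taking $Q=N(x)$. We prove (a) by induction on $|\cR|$.

Reconfigure $R$ outside $X$ so that $|R\cap Q|$ is as small as possible. We are done if $R\cap Q=\emptyset$, which covers the case $\cR=\emptyset$. Otherwise take $y\in R\cap Q$, let $Y$ be its block, and put
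\[
X'=X\cup N(y)\cup\bigl(Q\setminus(R-y)\bigr).
\]
Then $R-y$ is disjoint from $X'$, and
\[
|X'|\le|X|+\Delta+|Q|<|W|+2\Delta\le|W\cup Y|.
\]
By (b) for $\cR-Y$, we can reconfigure $R-y$ outside $X'$ to some $P$ for which there is a vertex $w\in W\cup Y$ not in $X'\cup N(P)$. By $(*)$, this reconfigures $R$ to $P+y$ outside $X$. Also $w\notin X\cup N(P+y)$, so if $w\in W$ we may take $R'=P+y$. If $w\in Y$, one more step outside $X$ leads from $P+y$ to $P+w$. But $P+w$ is disjoint from $X'$, so it meets $Q$ only within $R-y$. This contradicts the minimality of $|R\cap Q|$.
\end{proof}

Haxell's theorem follows at once, so we need not assume it.

\begin{proof}[Proof of Theorem~\ref{thm:haxell}]
Given an IT of some $\cR\ne\cU$, Lemma~\ref{lem:avoid}(b) with $X=\emptyset$ provides an IT $R'$ of $\cR$ and a vertex $w\notin V_\cR$ with no neighbour in $R'$. Then $R'+w$ covers one more block. Start from $\cR=\emptyset$ and repeat.
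\end{proof}

\subsection{Frames}

For the rest of the section, suppose that the reconfigurability graph of $(G,\cU)$ is disconnected. Fix one component and call its members \emph{red}. For $Z\subseteq V(G)$, let $r(Z)$ be the number of red ITs contained in $Z$. A \emph{frame} on a nonempty set of blocks $\cB$ is a pair $(D,R)$ such that
\begin{enumerate}
\item $D\subseteq V_\cB$, and $G[D]$ is a perfect matching with $|\cB|$ edges;
\item $R$ is an IT of $\cU\setminus\cB$ disjoint from $N(D)$; and
\item $r(D\cup R)$ is odd.
\end{enumerate}

\begin{lemma}\label{lem:exists}
There is a frame.
\end{lemma}

\begin{proof}
Choose a red IT $S$ and a non-red IT $T$ with $|S\cap T|$ maximum. Let $\cB$ be the set of blocks on which they differ, let $R=S\cap T$, and let $D=(S\cup T)\setminus R$. Then $|D|=2|\cB|>0$ and condition~2 holds. Any IT in $S\cup T$ other than $S$ shares more vertices with $T$ than $S$ does, and so is not red. Thus $r(D\cup R)=1$.

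It remains to check condition~1. We claim that whenever $R$ is reconfigured to $R'$ outside $N(D)$,
\begin{equation}\label{eq:dominated}
V_\cB\subseteq N(D)\cup N(R').
\end{equation}
Indeed, by $(*)$ the IT $(S\setminus R)\cup R'$ is red and $(T\setminus R)\cup R'$ is not. A vertex $w$ violating~\eqref{eq:dominated} has no neighbour in either, so at most one step puts $w$ into each. This gives a red and a non-red IT that share $R'+w$, contrary to the choice of $S$ and $T$.

Taking $R'=R$ in~\eqref{eq:dominated} shows that every vertex of $D$ has a neighbour in $D$. Moreover, \eqref{eq:dominated} and Lemma~\ref{lem:avoid}(b) with $X=N(D)$ give
\begin{equation}\label{eq:count}
|N(D)|\ge|V_\cB|\ge2\Delta|\cB|=\Delta|D|,
\end{equation}
so no vertex has two neighbours in $D$. Hence $G[D]$ is a perfect matching.
\end{proof}

If $\cU$ is $(2\Delta+1)$-thick, then~\eqref{eq:count} is strict, which is impossible. So that case of Theorem~\ref{thm:main} is already settled. The next lemma is the key to the case of equality.

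\begin{lemma}\label{lem:exchange}
Let $(D,R)$ be a frame on $\cB$ and let $uu'$ be an edge of $G[D]$. If $v\in V_\cB\setminus D$ has no neighbour in $(D\cup R)-u$, then $v$ is adjacent to $u$ and $(D-u'+v,R)$ is a frame on $\cB$. In particular, every vertex of $V_\cB$ has a neighbour in $D\cup R$.
\end{lemma}

\begin{proof}
Let $Z=(D\cup R)-u-u'$, and let $a,b$ be any two of the vertices $u,u',v$. Neither has a neighbour in $Z$. We claim that
\begin{equation}\label{eq:parity}
r(Z+a)+r(Z+b)\quad
\begin{cases}
\text{equals $r(Z+a+b)$} & \text{if $a$ and $b$ are adjacent,}\\
\text{is even} & \text{otherwise.}
\end{cases}
\end{equation}
An IT in $Z+a+b$ contains $R$. Its other $|\cB|$ vertices come from different members of the list made up of $\{a\}$, $\{b\}$ and the $|\cB|-1$ edges of $G[Z]$. So it misses exactly one member of the list. If $a$ and $b$ are adjacent, that member is $\{a\}$ or $\{b\}$, which gives the first case.

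If they are not adjacent, count the pairs $(A,S)$ in which $A$ is a maximal independent subset of $Z+a+b$ and $S\subseteq A$ is a red IT. Each $A$ has $|\cU|+1$ vertices, so it contains either no IT or exactly two, and those two are adjacent. The number of pairs is therefore even. On the other hand, an IT that misses an edge of $G[Z]$ lies in two sets $A$, whereas one that misses $\{a\}$ or $\{b\}$ lies in just one. There are $r(Z+b)+r(Z+a)$ red ITs of the latter kind, and~\eqref{eq:parity} follows.

Now we use~\eqref{eq:parity} for each pair in turn. The pair $u,u'$ shows that $r(Z+u)+r(Z+u')$ is odd. The nonadjacent pair $u',v$ then shows that $r(Z+u)+r(Z+v)$ is odd. So $u$ and $v$ must be adjacent, and $r(Z+u+v)$ is odd. Thus $(D-u'+v,R)$ is a frame.

Finally, a vertex of $V_\cB$ with no neighbour in $D\cup R$ would lie outside $D$, and so contradict what we have just proved.
\end{proof}

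\begin{corollary}\label{cor:clear}
If $(D,R)$ is a frame on $\cB$ and $Q$ is a set of fewer than $\Delta$ vertices, then there is a frame $(D,R')$ on $\cB$ with $R'\cap Q=\emptyset$.
\end{corollary}

\begin{proof}
Since $|N(D)|\le2\Delta|\cB|\le|V_\cB|$, we may apply Lemma~\ref{lem:avoid}(a) to $R$ with $X=N(D)$. Let $R'$ be the result. For each IT $A\subseteq D$ of $\cB$, we know from $(*)$ that $A\cup R'$ is red exactly when $A\cup R$ is. Hence $r(D\cup R')=r(D\cup R)$, and $(D,R')$ is a frame. Lemma~\ref{lem:exchange} gives $V_\cB\subseteq X\cup N(R')$, so the outcome must be $R'\cap Q=\emptyset$.
\end{proof}

\subsection{Largest frames}

It remains to see what these tools say about a frame with as many blocks as possible.

\mainTheorem*

\begin{proof}
Suppose that the reconfigurability graph is disconnected. By Lemma~\ref{lem:exists}, we may choose a largest set of blocks $\cB$ on which there is a frame. Let $(D,R)$ be any frame on $\cB$.

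We first show that $V_\cB\subseteq N(D)$. Suppose that $v\in V_\cB$ has no neighbour in $D$, so that in particular $v\notin D$. As $v$ has at most $\Delta$ neighbours, Corollary~\ref{cor:clear} lets us assume that at most one of them is in $R$. By Lemma~\ref{lem:exchange} there is exactly one, say $y$, in the block $Y$. Every IT in $(D\cup R)+v$ must use $y$ to cover $Y$, and so omits $v$. Thus adding $v$ does not change $r(D\cup R)$, and $(D+v+y,R-y)$ is a frame on $\cB+Y$. This contradicts the choice of $\cB$.

So $V_\cB$, which has at least $2\Delta|\cB|$ vertices, is covered by $2|\cB|$ neighbourhoods of size at most $\Delta$. Consequently, for every frame $(D,R)$ on $\cB$,
\begin{equation}\label{eq:partition}
\text{the sets $N(u)$, $u\in D$, have size $\Delta$ and partition $V_\cB$.}
\end{equation}

Now let $uu'$ be an edge of $G[D]$ and let $v\in N(u)-u'$. Then $v\notin D$, and by~\eqref{eq:partition} the vertex $v$ lies in $V_\cB$ and has $u$ as its only neighbour in $D$. Corollary~\ref{cor:clear} with $Q=N(v)-u$ gives a frame $(D,R')$ in which $v$ has no neighbour in $R'$. By Lemma~\ref{lem:exchange}, $(D-u'+v,R')$ is also a frame on $\cB$. Applying~\eqref{eq:partition} to both frames yields
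\[
N(v)=V_\cB\setminus N(D-u')=N(u').
\]
Hence all edges between the disjoint $\Delta$-sets $N(u)$ and $N(u')$ are present. Since the maximum degree is $\Delta$, these sets span a component of $G$ isomorphic to $K_{\Delta,\Delta}$. By~\eqref{eq:partition}, the $|\cB|$ components obtained from the edges of $G[D]$ partition $V_\cB$. No edge leaves $V_\cB$, so irreducibility gives $\cB=\cU$.
\end{proof}

\section{Concluding remarks}

We end with three comments on the argument.
\begin{itemize}
\item
Irreducibility enters only in the last sentence of the proof. Without it, we have shown that a disconnected reconfigurability graph forces some $k\ge1$ blocks to induce $k$ disjoint copies of $K_{\Delta,\Delta}$. This is the form in which the theorem is stated in~\cite{Wdo25,Wdo26}.
\item
Every independent set of size $|\cU|+1$ contains an even number of red ITs. In topological language, the indicator function of the red ITs is a cocycle modulo $2$ on the independence complex of $G$. This links our proof to that of~\cite{Wdo25}. Here, however, the cocycle is evaluated only on frames, and nothing needs to be known about the connectedness of the complex.
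\item
We have made no attempt to keep the reconfiguration paths short. For larger blocks, efficient algorithms and diameter bounds are given in~\cite{HaHa26,CHKW26}. Can frames be used to find paths of polynomial length, for fixed $\Delta$, under the exact hypotheses of Theorem~\ref{thm:main}?
\end{itemize}

\end{document}
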